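\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{known}{Theorem}
\newenvironment{Rem}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\title{On the lower bound in Hooley's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove unconditionally that the variance of the primes in the residue classes of a single modulus $q$ is at least $(1-o(1))x\log q$ in logarithmic Riesz mean. This is the lower bound in Hooley's conjecture, on average over $x$ and with the conjectured constant, and it holds however slowly $q$ grows. As an application we remove the generalized Riemann hypothesis from an $\Omega$-theorem of de la Bret\`eche and Fiorilli. We also show that over long ranges Selberg's integral for primes in short intervals is at least $90\%$ of its conjectured size.
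\end{abstract}
\maketitle

\section{\bf Introduction.}

For $(a,q)=1$, the primes in the class $a \bmod q$ are counted by
\[
\psi(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\Lambda(n).
\]
This is asymptotic to $x/\varphi(q)$, and the typical size of the error is measured by the variance
\[
V(x;q)=\sum_{\substack{a \bmod q\\ (a,q)=1}}\Big(\psi(x;q,a)-\frac{x}{\varphi(q)}\Big)^2 .
\]
Hooley \cite{H1} conjectured that
\begin{equation}\label{hooley}
V(x;q)\sim x\log q .
\end{equation}
Fiorilli \cite{F} proposed the range $(\log\log x)^{1+\eps}\le q\le x$ for \eqref{hooley}. Fiorilli and Martin \cite{FM} showed that for smaller moduli the variance is occasionally much larger.

Most of the work on lower bounds concerns large moduli. Friedlander and Goldston \cite{FG} obtained the right order of magnitude for $q>x^{2/3+\eps}$ on the generalized Riemann hypothesis (GRH). Harper and Soundararajan \cite{HS} obtained it unconditionally on average over moduli larger than $x^{1/2+\eps}$. Below $x^{1/2}$ one turns to the zeros of $L$-functions and averages over $\log x$. In this way Hooley \cite{H2} proved on GRH an averaged upper bound of the right order. In the other direction there is the following result from \cite{BF}.

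\begin{known}[de la Bret\`eche and Fiorilli]
Assume GRH. For every large $q$ there are a reduced class $a$ and a number $x\ge q^2$ with $\log x\asymp\log q$ such that
\[
\Big|\psi(x;q,a)-\frac{\psi(x,\chi_0)}{\varphi(q)}\Big|\gg\Big(\frac{x\log q}{\varphi(q)}\Big)^{1/2}.
\]
\end{known}

They also treat larger $x$, and for a smoothed variance they reach the conjectured constant. Without GRH their results hold for a positive proportion of the moduli.

Here we prove the averaged lower bound in \eqref{hooley} for every large modulus, with no hypothesis and no smoothing of the primes. Short intervals can be handled at the same time. Throughout the paper
\[
q\ge1,\qquad \delta\in(0,\tfrac12]\cup\{1\},\qquad Q=q/\delta,
\]
and
\[
V(x;q,\delta)=\sum_{\substack{a \bmod q\\ (a,q)=1}}\Big(\psi(x;q,a)-\psi\big((1-\delta)x;q,a\big)-\frac{\delta x}{\varphi(q)}\Big)^2 .
\]
Thus $V(x;q,1)=V(x;q)$. The expected mean size of $V(x;q,\delta)$ for $x\geq Q$ is $\delta x\log Q$; see \cite{GY}.

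\begin{theorem}\label{T1}
For every $\eps>0$ there are $\kappa>0$ and $Q_0$ such that, whenever $Q\ge Q_0$ and $X^{\kappa}\ge Q$,
\[
\int_{X^{\kappa}}^{X}V(x;q,\delta)\log\frac Xx\,\frac{dx}{x^2}\ \ge\ (1-\eps)\,\delta\log Q\cdot\frac{(\log X)^2}{2}.
\]
\end{theorem}

\begin{Rem}
No upper bound is imposed on $X$, and \eqref{hooley} predicts that the constant is best possible. The theorem gives only the lower half of the conjecture, and only on average over $x$. We prove no upper bound, and nothing at a prescribed value of $x$.
\end{Rem}

\begin{corollary}\label{C1}
For every $\eps>0$ there is $\kappa>0$ with the following property. For every large $q$ and every $X\ge q^{1/\kappa}$ there are $x\in[X^\kappa,X]$ and a reduced class $a$ such that
\[
\Big|\psi(x;q,a)-\frac{x}{\varphi(q)}\Big|^2\ge(1-\eps)\frac{x\log q}{\varphi(q)} .
\]
The same holds with $\psi(x,\chi_0)/\varphi(q)$ in place of $x/\varphi(q)$ on the left.
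\end{corollary}

Taking $X=q^{2/\kappa}$ gives the theorem of de la Bret\`eche and Fiorilli without GRH.

\begin{Rem}
On GRH one expands the variance as a sum over pairs of zeros and keeps the diagonal, the other terms being non-negative. Zeros off the critical line destroy this positivity. In its place we compare the rank, the trace and the Hilbert--Schmidt norm of an operator built from the zeros. Alp\"oge and Furman \cite{AF} used such a comparison to count simple critical zeros; see also Lamzouri \cite{L}. In our setting a zero $\rho$ carries the weight $x^{\re\rho-1/2}$ with $x$ arbitrarily large, so that one bad zero may outweigh all the others. We therefore do not estimate the contribution of the bad zeros. We remove it by a projection, at a cost which depends only on their number.
\end{Rem}

\subsection{\bf Unweighted averages}
The weight $\log(X/x)$ can be dropped, and the average can be taken over a much shorter range, at some cost in the constant.

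\begin{theorem}\label{T2}
For every $\eps>0$ there are $\kappa>0$ and $Q_0$ such that the following holds for $Q\ge Q_0$. For all $1\le Y\le X$,
\begin{equation}\label{window}
\int_Y^XV(x;q,\delta)\frac{dx}{x^2}\ \ge\ \delta\log Q\,\Big(\frac23\log\frac{X}{YQ^2}-\eps\log X\Big).
\end{equation}
If $X^\kappa\ge Q$, then
\begin{equation}\label{plain}
\int_{X^\kappa}^XV(x;q,\delta)\frac{dx}{x^2}\ \ge\ \Big(\frac{65}{72}-\eps\Big)\,\delta\log Q\log X .
\end{equation}
\end{theorem}

For $q=1$ this concerns the integral
\[
J(\beta,T)=\int_1^{T^\beta}\Big(\psi\Big(x+\frac xT\Big)-\psi(x)-\frac xT\Big)^2\frac{dx}{x^2}
\]
of Selberg \cite{S}. For $\beta>1$ it is expected to be asymptotic to $(\beta-\frac12)T^{-1}\log^2T$. On the Riemann hypothesis, Goldston and Gonek \cite{GG} proved that $J(\beta,T)\gg\beta T^{-1}\log^2T$. Carneiro, Chandee, Chirre and Milinovich \cite{CCCM} obtained the constant $0.8376$ for large $\beta$, and their argument gives about $0.84$ with the bounds of \cite{CMR}. The constant $2/3$ in \eqref{window} is the one which Goldston \cite{G} found, also on the Riemann hypothesis, for the integral of Montgomery's function $F(\alpha)$ over an interval of length $2$.

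\begin{corollary}\label{C2}
If $\beta$ and $T$ are larger than an absolute constant, then
\[
J(\beta,T)\ge0.9\,\beta\,\frac{\log^2T}{T}.
\]
Moreover, for fixed $0\le\beta_1<\beta_2$ and $T\to\infty$,
\[
J(\beta_2,T)-J(\beta_1,T)\ge\Big(\frac23(\beta_2-\beta_1-2)-o(1)\Big)\frac{\log^2T}{T}.
\]
\end{corollary}

\section{\bf Auxiliary lemmas and the proofs of the theorems}

Fix $0<\eps\le1/100$ and put
\[
\sigma=\eps^2/200,\qquad \LL=\log Q,\qquad L=(1-\eps)\LL .
\]
We assume that $Q$ is large. The symbol $o(1)$ refers to $Q\to\infty$, and implied constants may depend on the quantities that we call fixed. All estimates are uniform in $q$, $\delta$, $\chi$ and in the parameters $W$, $U$, $b$ below. We write $\E$ for the average over the $\varphi(q)$ characters $\chi\bmod q$.

Let $\chi^*\bmod q_\chi$ be the primitive character inducing $\chi$. We write the non-trivial zeros of $L(s,\chi^*)$ as $\frac12+iz$, and count them with multiplicity. Then $|\im z|<\frac12$, and the multiset of the $z$ is closed under conjugation.

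We use three standard facts. The first is
\begin{equation}\label{unit}
\#\{z:|\re z-t|\le1\}\ll\log\big(q(2+|t|)\big)\ll\LL\log(2+\delta|t|).
\end{equation}
The second is Montgomery's density theorem \cite[Theorem 12.1]{M1}. It implies that for every $y>0$ there is $c>0$ such that $\sum_\chi\#\{z:|\re z|\le T,\ |\im z|>y\}\ll(qT)^{1-c}$ for $T\ge2$. Since $q/\varphi(q)\ll\LL$, it follows for fixed $R,y>0$ that
\begin{equation}\label{density}
\E\,\#\{z:\delta|\re z|\le R,\ |\im z|>y\}=o(\LL/\delta).
\end{equation}
The third is the explicit formula \cite[Theorem 12.13]{MV}. If $g$ and its derivatives have Gaussian decay and $h(z)=\int g(v)e^{izv}dv$, then
\begin{align}\label{weil}
\sum_zh(z)={}&\one_{\chi=\chi_0}\big(h(\tfrac i2)+h(-\tfrac i2)\big)+\frac1{2\pi}\int h(t)\Omega_\chi(t)\,dt\\
&-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\chi^*(n)g(\log n)+\overline{\chi^*(n)}g(-\log n)\big).\notag
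\end{align}
Here $\Omega_\chi(t)=\log(q_\chi/\pi)+\re\frac{\Gamma'}{\Gamma}\big(\frac{2-\chi(-1)}4+\frac{it}2\big)$. By Stirling's formula, $\Omega_\chi(t)=\log(q_\chi(2+|t|))+O(1)$ and $\Omega_\chi'(t)\ll(1+|t|)^{-1}$. For fixed $c>0$, at most $\tau(q)qQ^{-c}=o(\varphi(q))$ characters have $q_\chi\le qQ^{-c}$. Hence
\begin{equation}\label{omega}
\Omega_\chi(\xi/\delta)=\log\frac{q_\chi}\delta+O\big(1+\big|\log|\xi|\big|\big),\qquad \E\log\frac{q_\chi}{\delta}\sim\LL .
\end{equation}

Our first lemma counts the zeros on average.

\begin{lemma}\label{count}
For fixed $\xi_1<\xi_2$,
\[
\E\,\#\{z:\xi_1\le\delta\re z\le\xi_2\}\sim\frac{(\xi_2-\xi_1)\LL}{2\pi\delta}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{weil} to $h(z)=e^{-\lambda(\delta z-\xi)^2}$, with $\lambda>0$ and $\xi$ fixed. Here $g(v)\ll\delta^{-1}e^{-v^2/4\lambda}$, so the poles and the primes contribute $O(1/\delta)$. By \eqref{omega}, the average of the right side is asymptotic to $\sqrt{\pi/\lambda}\,\LL/(2\pi\delta)$.

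On the left we have $h(z)-h(\re z)\ll|\im z|\,e^{-\delta|\re z|}$. By \eqref{unit} and \eqref{density}, replacing $z$ by $\re z$ changes the average by $o(\LL/\delta)$.

Now let $\mu$ be $\delta/\LL$ times the averaged counting measure of the points $\delta\re z$. We have $\mu([t,t+1])\ll\log(2+|t|)$, and the integral of each fixed Gaussian against $\mu$ tends to its integral against $dt/2\pi$. Therefore every vague limit of $\mu$ equals $dt/2\pi$.
\end{proof}

Fix $\xi_1<\xi_2\le\xi_1+1$, and put
\[
I=[\xi_1/\delta,\ \xi_2/\delta],\qquad N=\frac{|I|\LL}{2\pi}\asymp\frac\LL\delta .
\]
For $\lambda\ge\delta^2$ we use in \eqref{weil} the pair
\[
h_\lambda(z)=\sqrt{\frac\lambda\pi}\int_Ie^{-\lambda(z-t)^2}dt,\qquad g_\lambda(v)=\frac{e^{-v^2/4\lambda}}{2\pi}\int_Ie^{-itv}dt .
\]
On the real line $0\le h_\lambda\le1$ and $\int h_\lambda=|I|$. Also
\begin{equation}\label{g}
|g_\lambda(v)|\le\min\Big(\frac1\delta,\frac1{|v|}\Big)e^{-v^2/4\lambda},\qquad\int|g_\lambda|^2\le\frac{|I|}{2\pi}.
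\end{equation}
Suppressing the dependence on $\chi$, define
\begin{align*}
S_\lambda(u)&=\sum_zh_\lambda(z)e^{izu}-\one_{\chi=\chi_0}\sum_{z=\pm i/2}h_\lambda(z)e^{izu},\\
\Gamma_\lambda(u)&=\frac1{2\pi}\int h_\lambda(t)\Omega_\chi(t)e^{itu}dt,\\
P_\lambda(u)&=\sum_n\frac{\Lambda(n)\chi(n)}{\sqrt n}g_\lambda(\log n-u),\\
\Delta_\lambda(u)&=\sum_{(n,q)>1}\frac{\Lambda(n)}{\sqrt n}\big(|g_\lambda(\log n-u)|+|g_\lambda(\log n+u)|\big).
\end{align*}
Then \eqref{weil}, applied to $g_\lambda(v-u)$, gives
\begin{equation}\label{S}
S_\lambda(u)=\Gamma_\lambda(u)-P_\lambda(u)-\overline{P_\lambda(-u)}+O(\Delta_\lambda(u)).
\end{equation}
We measure a function near a point $b$ by
\[
\|f\|_b^2=\int\Phi(u-b)|f(u)|^2du,\qquad\Phi(u)=\frac{\max(L-|u|,0)}{L^2}.
\]
We have $\sum_{(n,q)>1}\Lambda(n)/\sqrt n\ll\sqrt\LL$ and $\int|(h_\lambda\Omega_\chi)'|\ll\LL$. So \eqref{g} and an integration by parts show that, uniformly in $\lambda\ge\delta^2$,
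\begin{equation}\label{small}
\Delta_\lambda(0)\ll\sqrt\LL,\qquad\|\Delta_\lambda\|_b^2\ll\frac1\delta,\qquad\Gamma_\lambda(u)\ll\frac\LL{|u|}.
\end{equation}

The next lemma is Montgomery's pair correlation estimate \cite{M2} for the Fej\'er kernel, in the form that we need. Aryan \cite{A} showed for $\zeta(s)$ that this estimate does not need the Riemann hypothesis if the zeros are treated as complex numbers; see also \cite{BGST}.

\begin{lemma}\label{pair}
Let $\lambda_0=\sigma\delta^2\LL$. Then
\[
\E\,S_{\lambda_0}(0)\sim N,\qquad\E\|S_{\lambda_0}\|_0^2\le\big(\tfrac43+2\eps\big)N .
\]
\end{lemma}

\begin{proof}
We drop the subscript $\lambda_0$. By \eqref{omega} and Plancherel's theorem,
\[
\E\,\Gamma(0)\sim N,\qquad\|\Gamma\|_0^2\le\frac1{2\pi L}\int h\,\Omega_\chi^2\le\frac{1+o(1)}{1-\eps}N .
\]

Let $|u|\le L$. If $|v|>\eps\delta\LL/2$ then $v^2/4\lambda_0\ge25|v|/(\eps\delta)\ge2|v|+11\LL$. So the terms of $P(u)$ with $|\log n-u|>\eps\delta\LL/2$ contribute $O(Q^{-8})$. The remaining $n$ are at most $Q$, and they lie in an interval of length at most $\delta\LL Q^{1-\eps/2}<q$. They are therefore distinct modulo $q$, and orthogonality gives
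\begin{equation}\label{diag}
\E|P(u)|^2\le\sum_{n\le Q}\frac{\Lambda(n)^2}n|g(\log n-u)|^2+O(Q^{-1}).
\end{equation}
At $u=0$ this is $O(\LL)$. The first assertion now follows from \eqref{S} and \eqref{small}.

Since $\Phi$ has Lipschitz constant $L^{-2}$, it follows from \eqref{g} that for $n\le Q$
\[
\int\Phi(u)|g(\log n-u)|^2du\le\Phi(\log n)\frac{|I|}{2\pi}+O\Big(\frac{\log(\LL/\delta)}{L^2}\Big).
\]
Together with $\sum_{n\le y}\Lambda(n)^2/n=\frac12\log^2y+O(\log2y)$, this yields
\[
\E\|P\|_0^2\le\frac L6\cdot\frac{|I|}{2\pi}+o(N)\le\Big(\frac16+o(1)\Big)N .
\]
By \eqref{g} and \eqref{diag}, the contribution of $u\le\sqrt\LL$ to $\E\|P\|_0^2$ is
\[
\ll\frac1{\delta L}\sum_{\log n\le2\sqrt\LL}\frac{\Lambda(n)^2}n+\frac1L\sum_{n\le Q}\frac{\Lambda(n)}n\ll\frac1\delta .
\]
By \eqref{small}, the contribution of $|u|\ge\sqrt\LL$ to $\|\Gamma\|_0^2$ is $O(\sqrt\LL)$. So, up to errors of mean square $o(N)$, the three main terms in \eqref{S} have disjoint supports. Hence $\E\|S\|_0^2\le(\frac1{1-\eps}+\frac13+o(1))N$.
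\end{proof}

We now separate the bad zeros. Fix $0<\eta\le\eps^2(\xi_2-\xi_1)/4$, and let $d(z)$ be the distance from $\delta\re z$ to $\{\xi_1,\xi_2\}$. We call $z$ \emph{bad} if
\[
d(z)<\eta\qquad\text{or}\qquad8|\im z|>\sigma d(z)^2,
\]
and \emph{good} otherwise. Let $\mathcal V$ be the space spanned by $e^{\pm u/2}$ and by the functions $e^{izu}$ with $z$ bad. Let $\mathcal Z$ be the multiset of good zeros with $\re z\in I$, and put
\[
H(u)=\sum_{z\in\mathcal Z}e^{izu}.
\]
Since $\mathcal Z$ is closed under conjugation, $H(-u)=\overline{H(u)}$. A bad zero with $d(z)\ge\eta$ has $|\im z|>\sigma\eta^2/8$ and $d(z)<2/\sqrt\sigma$. So Lemma \ref{count} and \eqref{density} give
\begin{equation}\label{dim}
\E\dim\mathcal V\le(\eps^2+o(1))N,\qquad\E|\mathcal Z|\le(1+o(1))N .
\end{equation}

\begin{lemma}\label{neg}
Let $W\ge\LL$ and let $c>0$ be fixed. Suppose that $R(u)=\sum_z\omega_ze^{izu}$, where
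\begin{equation}\label{coef}
|\omega_z|\,e^{3W|\im z|}\ll e^{-cW}(1+\delta|\re z|)^{-2}.
\end{equation}
Then $R(0)=o(N)$, and $\|R\|_b^2=o(N)$ for $|b|\le W$. Moreover, if $\lambda\ge\sigma\delta^2W$ and $z$ is good, then $\omega_z=h_\lambda(z)-\one_I(\re z)$ satisfies \eqref{coef} with $c=\sigma\eta^2/4$.
\end{lemma}

\begin{proof}
The bound for $R(0)$ follows from \eqref{unit}. For $|u_0|\le3W$, again by \eqref{unit},
\[
\int|R(u)|^2e^{-(u-u_0)^2}du=\sqrt\pi\sum_{z,z'}\omega_z\overline{\omega_{z'}}\,e^{i(z-\overline{z'})u_0-(z-\overline{z'})^2/4}\ll e^{-2cW}\frac{\LL^2}\delta .
\]
This is $o(N)$. Covering $[b-L,b+L]$ by unit intervals, we obtain the bound for $\|R\|_b$.

Let $z$ be good, and write $d=d(z)$ and $y=|\im z|$, so that $y^2\le y\le\sigma d^2/8$. The Gaussian in $h_\lambda$ has integral $1$ over the real line, and $\operatorname{erfc}(t)\le e^{-t^2}$ for $t\ge0$. Hence
\begin{equation}\label{tail}
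|h_\lambda(z)-\one_I(\re z)|\le\exp\big(\lambda y^2-\lambda d^2/\delta^2\big)\le\exp\big(-\tfrac78\sigma Wd^2\big).
\end{equation}
As $3Wy\le\frac38\sigma Wd^2$, the left side of \eqref{coef} is at most $e^{-\sigma Wd^2/2}$. Since $d\ge\eta$, this is at most $e^{-\sigma W\eta^2/4}e^{-\sigma d^2/4}$.
\end{proof}

Taking $W=\LL$ and using Lemma \ref{pair}, we find a function $H_0\in H+\mathcal V$ such that
\begin{equation}\label{H0}
\E\,H_0(0)\sim N,\qquad\E\|H_0\|_0^2\le\big(\tfrac43+2\eps+o(1)\big)N .
\end{equation}

Next we recover the same sum $H$, modulo $\mathcal V$, from the large primes. For real $u$ let
\[
E_\chi(u)=e^{-u/2}\Big(\psi(e^u,\chi)-\psi\big((1-\delta)e^u,\chi\big)-\one_{\chi=\chi_0}\delta e^u\Big).
\]
Then $E_\chi(u)\ll e^{u/2}$ and $\E|E_\chi(u)|^2=e^{-u}V(e^u;q,\delta)$. Put $D=-\log(1-\delta)$, so that $D=\infty$ if $\delta=1$. The function $E_\chi$ is the convolution of $e^{-w/2}\one_{[0,D)}(w)$ with a measure $\nu_\chi$. This measure has mass $\Lambda(n)\chi(n)/\sqrt n$ at each point $\log n$, and continuous part $-\one_{\chi=\chi_0}e^{v/2}dv$. Let
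\[
C(t)=\int_0^De^{-w/2-itw}dw=\frac{1-(1-\delta)^{1/2+it}}{1/2+it}.
\]

From now on $U\ge\LL$ and $\lambda=\sigma U$. If $\delta\le\frac12$, put $r=\lceil\eps U/D\rceil$ and $\theta(z)=e^{-rD(1/2+iz)}$, and note that $\eps U\le rD\le2\eps U$. If $\delta=1$, put $r=1$ and $\theta=0$. We define a function $k$ by
\begin{equation}\label{m}
\int k(w)e^{-itw}dw=m(t):=\frac{h_\lambda(t)(1-\theta(t))}{C(t)} .
\end{equation}

\begin{lemma}\label{filter}
For $|w|\ge2\eps U$ we have $k(w)\ll e^{-40U-|w|}$. If $\LL+3\eps U\le b\le U$, then there is $H_b\in H+\mathcal V$ such that
\[
\|H_b+k*E_\chi\|_b^2=o(N).
\]
\end{lemma}

\begin{proof}
Since $m(t)=h_\lambda(t)(\frac12+it)\sum_{0\le j<r}(1-\delta)^{j(1/2+it)}$, we have
\[
k(w)=\sum_{0\le j<r}(1-\delta)^{j/2}\big(\tfrac12g_\lambda-g_\lambda'\big)(jD-w),
\]
where $jD$ is read as $0$ when $j=0$. Here $0\le jD<\eps U$. For $|w|\ge2\eps U$ we therefore get
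\[
\frac{(jD-w)^2}{4\lambda}\ge\frac{25|w|}\eps\ge2|w|+46U .
\]
So $k(w)\ll\delta^{-3}|w|e^{-2|w|-46U}$, which gives the first assertion.

Comparing Fourier transforms in \eqref{m}, we find
\[
(k*E_\chi)(u)=\widetilde P(u)-e^{-rD/2}\widetilde P(u-rD),\qquad\widetilde P(u)=\int g_\lambda(v-u)\,d\nu_\chi(v).
\]
Here and below the terms at $u-rD$ are absent if $\delta=1$. The difference $\widetilde P-P_\lambda$ is a multiple of $e^{u/2}$.

Let $|u-b|\le L$. Then both $u$ and $u-rD$ are at least $\eps U$. For $u'\ge\eps U$ we have $\Gamma_\lambda(u')\ll1$ by \eqref{small}. We also have $P_\lambda(-u')\ll1$, because $(u'+\log n)^2/4\lambda\ge2\log n+50U$. So \eqref{S} shows that, up to an element of $\mathcal V$,
\[
-(k*E_\chi)(u)=\sum_{z\ \mathrm{good}}h_\lambda(z)(1-\theta(z))e^{izu}+O\big(1+\Delta_\lambda(u)+\Delta_\lambda(u-rD)\big).
\]
The error term is acceptable by \eqref{small}. The sum differs from $H$ by a sum with coefficients
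\[
\big(h_\lambda(z)-\one_I(\re z)\big)(1-\theta(z))-\one_I(\re z)\theta(z).
\]
We have $|\theta(z)|\le1$ for every zero. If $z\in\mathcal Z$ then $|\im z|\le\sigma/32$, and so $|\theta(z)|e^{3U|\im z|}\le e^{-\eps U/8}$. Thus Lemma \ref{neg} applies with $W=U$.
\end{proof}

The following lemma takes the place of positivity.

\begin{lemma}\label{rank}
Let $a_0,\dots,a_K$ be real numbers with $\LL+3\eps U\le|a_i-a_j|\le U$ for $i\ne j$. Let $w_0,\dots,w_K\ge0$ have sum $1$. Then
\[
\sum_{i\ne j}w_iw_j\,\E\|k*E_\chi\|^2_{|a_i-a_j|}\ge\Big(1-\frac43\sum_iw_i^2-7\eps\Big)N .
\]
\end{lemma}

\begin{proof}
Let $B(f,b)$ be the integral operator on $L^2[0,L]$ with kernel $f(b+u-v)/L$. Its Hilbert--Schmidt norm is $\|f\|_b$. If $f(u)=e^{izu}$, then its range is spanned by $f$, and $B(f,0)$ has trace $1$.

Let $\Pi$ be the orthogonal projection of $L^2[0,L]$ onto $\mathcal V^\perp$, and put $M(b)=\Pi B(H,b)\Pi$. We have $M(-b)=M(b)^*$. Since $\Pi B(f,b)=0$ for $f\in\mathcal V$, we may replace $H$ in the definition of $M(b)$ by any element of $H+\mathcal V$.

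Consider the self-adjoint block operator $\big(\sqrt{w_iw_j}\,M(a_i-a_j)\big)_{i,j}$. Its trace is $\tr M(0)$. Its rank is at most $|\mathcal Z|$, because
\[
H(a_i-a_j+u-v)=\sum_{z\in\mathcal Z}e^{iz(a_i+u)}e^{-iz(a_j+v)} .
\]
Summing the inequality $t^2\ge2t-1$ over its non-zero eigenvalues $t$, we obtain
\begin{equation}\label{ranktrace}
\sum_{i,j}w_iw_j\|M(a_i-a_j)\|_{\mathrm{HS}}^2\ge2\tr M(0)-|\mathcal Z| .
\end{equation}

For $b=0$ we use $H_0$. This gives $\|M(0)\|_{\mathrm{HS}}\le\|H_0\|_0$ and
\[
|\tr M(0)-H_0(0)|=\big|\tr\big((1-\Pi)B(H_0,0)\big)\big|\le(\dim\mathcal V)^{1/2}\|H_0\|_0 .
\]
By \eqref{dim}, \eqref{H0} and the Cauchy--Schwarz inequality, $\E\tr M(0)\ge(1-2\eps)N$. We now average \eqref{ranktrace} over $\chi$ and subtract the terms with $i=j$. The result is
\[
\sum_{i\ne j}w_iw_j\,\E\|M(a_i-a_j)\|_{\mathrm{HS}}^2\ge\Big(1-\frac43\sum_iw_i^2-6\eps-o(1)\Big)N .
\]
For $b=|a_i-a_j|$ with $i\ne j$, Lemma \ref{filter} gives
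\[
\|M(\pm b)\|_{\mathrm{HS}}\le\|H_b\|_b\le\|k*E_\chi\|_b+o(\sqrt N).
\]
The lemma follows by Minkowski's inequality.
\end{proof}

\begin{Rem}
If $q\to\infty$, the term $\chi=\chi_0$ may be omitted in Lemma \ref{rank}. To see this, sum \eqref{ranktrace} over $\chi\ne\chi_0$ only. The trace is the only quantity that we had to bound from below. For $\chi_0$ it satisfies $|\tr M(0)|\le|\mathcal Z|^{1/2}\|H_0\|_0\ll N\sqrt{\varphi(q)}$, by \eqref{unit} and \eqref{H0}, so it contributes $o(N)$ to the average. The rest of the argument treats each character separately. Hence for $\delta=1$ our theorems also hold for the variance about $\psi(x,\chi_0)/\varphi(q)$.
\end{Rem}

We now add up the contributions of many intervals $I$. Put
\[
F(u)=\frac{V(e^u;q,\delta)}{\delta e^u\LL}=\frac{\E|E_\chi(u)|^2}{\delta\LL}.
\]

\begin{prop}\label{main}
Let $Q$ be large in terms of $\eps$, and let $U\ge\LL$. There is a continuous function $G\ge0$ with the following properties.

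\textup{(i)} If $a_0<\dots<a_K$ are as in Lemma \ref{rank} and $w_0,\dots,w_K\ge0$, then
\[
2\sum_{i<j}w_iw_jG(a_j-a_i)\ge(1-8\eps)\Big(\sum_iw_i\Big)^2-\frac43\sum_iw_i^2 .
\]

\textup{(ii)} If $\LL+3\eps U\le b_1\le b_2\le U$, then
\[
\int_{b_1}^{b_2}G(b)\,db\le(1+\eps)\int_{b_1-\LL-2\eps U}^{b_2+\LL+2\eps U}F(u)\,du+1 .
\]
\end{prop}

\begin{proof}
By Plancherel's theorem the function $\delta^{-2}|C(\xi/\delta)|^2$ has integral $2\pi$. It is at most $4\min(1,\xi^{-2})$. It is also Lipschitz uniformly in $\delta$, since $|C'(t)|\le\int_0^Dwe^{-w/2}dw\le4\delta^2$. So we can fix a finite partition of a long interval into intervals $[\xi_1,\xi_2]$, and a number $\eta$ admissible for all of them, depending only on $\eps$, such that
\[
(1-\eps)\delta\le\frac1{2\pi}\sum_I\mu_I|I|\le\delta,\qquad\text{where}\quad\mu_I=\min_{\operatorname{dist}(t,I)\le\eta/\delta}|C(t)|^2 .
\]
Write $h_I,m_I,k_I$ for the functions $h_\lambda,m,k$ attached to $I$, and set
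\[
G(b)=\frac1{\delta\LL}\sum_I\mu_I\,\E\|k_I*E_\chi\|_b^2 .
\]
Part (i) follows from Lemma \ref{rank} by homogeneity.

For (ii) we first show that, uniformly for real $t$,
\begin{equation}\label{mult}
\sum_I\mu_I|m_I(t)|^2\le1+o(1).
\end{equation}
We have $|\theta(t)|\le e^{-\eps U/2}$. The intervals within distance $\eta/\delta$ of $t$ contribute at most $1+o(1)$, because for them $\mu_I\le|C(t)|^2$, while $\sum_Ih_I(t)^2\le1$. Any other interval lies at a distance $s>\eta/\delta$ from $t$, and then $1+|t|\ll s$. Since $\delta/(1+|t|)\ll|C(t)|\ll\delta$, the first inequality in \eqref{tail} shows that it contributes $O(s^2e^{-2\sigma Us^2})=o(1)$. This proves \eqref{mult}.

For any $f$ we have $\int_{b_1}^{b_2}\|f\|_b^2\,db\le\int_{b_1-L}^{b_2+L}|f|^2$. Let $E_\chi^\flat$ be $E_\chi$ multiplied by the indicator function of $[b_1-\LL-2\eps U,\ b_2+\LL+2\eps U]$. By Lemma \ref{filter}, $k_I*E_\chi=k_I*E_\chi^\flat+O(e^{-39U})$ on $[b_1-L,b_2+L]$. By Plancherel's theorem and \eqref{mult},
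\[
\sum_I\mu_I\int|k_I*E^\flat_\chi|^2\le(1+o(1))\int|E^\flat_\chi|^2 .
\]
Averaging over $\chi$ gives (ii).
\end{proof}

In the remaining proofs $\eps$ is the parameter of Proposition \ref{main}, to be taken small in terms of the $\eps$ in the theorems. Implied constants no longer depend on it. Note that $V(x;q,\delta)x^{-2}dx=\delta\LL F(u)\,du$ when $x=e^u$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K$ be a large integer, $\eps=1/(10K^2)$ and $\kappa=\eps/2$. Define $U$ by $(1+2\eps)U+\LL=\log X$, and put $b_1=U/K^2$. Since $\LL\le\kappa\log X$, we have $U\ge(1-3\eps)\log X$ and $\LL\le\eps U$. Hence
\begin{equation}\label{range}
b_1\ge\LL+3\eps U,\qquad b_1-\LL-2\eps U\ge\kappa\log X .
\end{equation}

Let $\alpha\ge0$, and let $f\ge0$ be a Lipschitz function on $[0,1]$, both independent of $K$. Put
\[
p(t)=\alpha f(t)+\int_0^{1-t}f(s)f(s+t)\,ds ,
\]
so that $\int_0^1p=\alpha\int_0^1f+\frac12(\int_0^1f)^2$. Take $a_0=0$ and $w_0=\alpha$. For $1\le i\le K$, let $w_i$ be $1/K$ times the minimum of $f$ on $[\frac{i-1}K,\frac iK]$, and choose the $a_i/U$ independently and uniformly in $[\frac{i-1}K+\frac1{K^2},\frac iK]$. All the differences $a_j-a_i$ with $i<j$ then lie in $[b_1,U]$.

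The laws of the $a_i/U$ with $i\ge1$, added with weights $w_i$, have density at most $(1-1/K)^{-1}f$. So the laws of the $(a_j-a_i)/U$ with $i<j$, added with weights $w_iw_j$, have density at most $(1-1/K)^{-2}p$. Moreover $\sum w_i=\alpha+\int_0^1f+O(1/K)$ and $\sum w_i^2=\alpha^2+O(1/K)$. Taking expectations in Proposition \ref{main}(i), we get
\begin{equation}\label{weight}
\int_{1/K^2}^1p(t)G(tU)\,dt\ge\int_0^1p(t)\,dt-\frac{\alpha^2}6-O\Big(\frac1K\Big).
\end{equation}

Now take $\alpha=0$ and $f=1$, so that $p(t)=1-t$. By \eqref{weight}, Proposition \ref{main}(ii) and \eqref{range},
\begin{align*}
\Big(\frac12-O\Big(\frac1K\Big)\Big)U^2&\le\int_{b_1}^U(U-b)G(b)\,db=\int_{b_1}^U\int_{b_1}^{b_2}G(b)\,db\,db_2\\
&\le(1+\eps)\int_{\kappa\log X}^{\log X}(\log X-u)F(u)\,du+U .
\end{align*}
The theorem follows on taking $K$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\int_{X^\kappa}^X\log(X/x)\,dx/x<\frac12\log^2X$. So Theorem \ref{T1} with $\delta=1$ gives an $x\in[X^\kappa,X]$ with $V(x;q)\ge(1-\eps)x\log q$, and we take the largest of the $\varphi(q)$ terms. The last assertion follows in the same way from the remark after Lemma \ref{rank}.
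\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{main}(i) with two points and equal weights gives
\begin{equation}\label{twothirds}
G(b)\ge\tfrac23-16\eps\qquad(\LL+3\eps U\le b\le U).
\end{equation}
To prove \eqref{window}, take $U=\log X$, $b_1=\log Y+\LL+3\eps U$ and $b_2=U-\LL-2\eps U$. Then $b_2-b_1=\log(X/(YQ^2))-5\eps U$. If this is not positive there is nothing to prove. Otherwise $U\ge\LL$, and \eqref{twothirds} and Proposition \ref{main}(ii) give
\[
\int_{\log Y}^{\log X}F(u)\,du\ge\frac23\log\frac X{YQ^2}-O(\eps\log X).
\]

To prove \eqref{plain}, we return to the parameters in the proof of Theorem \ref{T1}, and take $\alpha=1/\sqrt3$ and $f(t)=\sqrt3\,t$. Then
\[
p(t)=1-\frac{t-t^3}2\le1,\qquad\int_0^1p(t)\,dt=\frac78 .
\]
We apply \eqref{weight} to $pG$ and \eqref{twothirds} to $(1-p)G$. This gives
\[
\int_{1/K^2}^1G(tU)\,dt\ge\frac78-\frac1{18}+\frac23\cdot\frac18-O\Big(\frac1K\Big)=\frac{65}{72}-O\Big(\frac1K\Big).
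\]
Now \eqref{plain} follows from \eqref{range} and Proposition \ref{main}(ii) with $b_2=U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $q=1$ and $\delta=1/(T+1)$, so that $Q=T+1$, and put $c=1+1/T$. Substituting $cx$ as the new variable, we obtain
\[
J(\beta_2,T)-J(\beta_1,T)=c\int_{cT^{\beta_1}}^{cT^{\beta_2}}V(x;1,\delta)\frac{dx}{x^2}.
\]
Both assertions now follow from Theorem \ref{T2}, since $65/72>0.9$.
\end{proof}

\end{document}
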